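\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\ep}{\epsilon}

\title{Valuations and orderings on the higher real Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weyl algebra $\A_n(\R)$ consists of the differential operators in $n$ variables with real polynomial coefficients. For $n=1$, Vukšić classified its valuations with residue field $\R$ and its orderings. We classify them for all $n$ and all ranks, and we determine the value groups that occur. We then find the exact range in which the picture known for $n=1$ persists. For $n\le2$, every ordering comes from an explicit Hahn series expansion and is a limit of orderings of rational rank $2n$. For $n\ge3$, some orderings are not such limits and do not even extend to Laurent series in one variable. We also exhibit a one-parameter family in $\A_3(\R)$ whose members are positive in all orderings exactly for the integer values of the parameter.
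\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Baer and Krull, orderings of fields have been studied through valuations. The same method applies to division rings \cite{Tsc}, provided that one can find the valuations.

By a valuation on a division ring $D$ we mean a homomorphism $v$ from $D^*$ onto a totally ordered group $\Gamma_D$ such that $v(a+b)\ge\min\{v(a),v(b)\}$, where $v(0)=\infty$. The group is written additively but is not assumed to be abelian. Valuations on algebras are trivial on the ground field. We write $a\sim b$ if $v(a-b)>v(a)$. Following \cite{Vuk}, $v$ is \emph{strongly abelian} if $ab\sim ba$ for all $a,b\in D^*$. The divisible hull of an ordered abelian group $\Gamma$ is denoted by $\Q\Gamma$.

An \emph{ordering} is a total order compatible with the ring operations. We identify valuations and orderings on an Ore domain with those on its quotient division ring. In an ordered division $\R$-algebra, the elements bounded by a real number form the ring of the \emph{natural valuation}, whose residue field is $\R$. The value group and the rational rank of an ordering are those of its natural valuation.

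Valuations on a commutative polynomial ring are described by the key polynomials of MacLane \cite{Mac} and Vaquié \cite{Vaq}; see also \cite{HOS,Nar}. Granja, Martínez and Rodríguez \cite{GMR} treated real-valued valuations on skew polynomial rings. The Weyl algebra $\A_n(\R)$ has generators $x_i,y_i$ for $1\le i\le n$, with $[y_i,x_i]=1$ and all other pairs commuting. Its real-valued Gauss norms are studied in \cite{Hsi}. For $n=1$, valuations of arbitrary rank were investigated by Shtipel'man \cite{Sht} and by Marshall and Zhang \cite{MZ}, who asked about extensions to Puiseux series coefficients. Vukšić \cite{Vuk} classified the valuations on $\A_1(\R)$ with residue field $\R$ and the orderings, and answered that question. We know of no published classification of the orderings for $n\ge2$.

\subsection{Results}
In Section \ref{sec:keys} we describe the extensions of a strongly abelian valuation from a division ring $E$ to $E[y;\delta]$ that preserve the residue field. The construction is that of MacLane and Vaquié, with one added inequality. The main point is that this inequality only has to be imposed on commutators with elements of $E$.

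In Section \ref{sec:weyl} we deduce the classification of all valuations on $\A_n(\R)$ with residue field $\R$, and of all orderings, for every $n$ (Theorem \ref{thm:class}). We also show that the value groups are exactly the ordered groups $\Z^{2n}$ and the noncyclic ordered abelian groups of rational rank less than $2n$ (Theorem \ref{thm:groups}).

This classification is recursive, and it may involve infinitely many inequalities. In Section \ref{sec:two} we give a closed description for $n=2$: every ordering is obtained from three Hahn series subject to four inequalities (Theorem \ref{thm:exp}). We do not claim that the series are unique. We use them to prove that the orderings of maximal rational rank are dense.

Section \ref{sec:three} shows that this is the whole range. Density, and the extension property of Marshall and Zhang, each hold if and only if $n\le2$ (Theorem \ref{thm:range}). The obstruction is the operator
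\begin{equation}\label{eq:f}
f_\lambda=\bigl(x_1y_1-(x_1+\lambda)x_2y_2+x_1x_3(x_2+y_2)\bigr)^2-x_1^2,
\end{equation}
which is positive in every ordering if and only if $\lambda\in\Z$. For every real $\lambda$ it is positive in all orderings with archimedean value group. Thus for $n\ge3$ real-valued valuations do not detect positivity. As a further consequence, positivity in families is neither semialgebraic nor decidable (Corollary \ref{cor:undec}).

\section{Strongly abelian valuations on $E[y;\delta]$}\label{sec:keys}

Let $k$ be a field of characteristic zero. Let $E$ be a division $k$-algebra with a strongly abelian valuation $v$ whose residue field is $k$, and let $\delta$ be a $k$-linear derivation of $E$. Put $S=E[y;\delta]$, so that $[y,a]=\delta(a)$, and let $S_d$ be the set of polynomials of degree less than $d$. Let $f\mapsto f'$ be the derivation of $S$ that kills $E$ and sends $y$ to $1$.

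Fix a divisible ordered abelian group $\Lambda\supseteq\Gamma_E$. Fix also a well-ordering of the set $S$, which serves only to normalize choices. For an ordinal $\alpha>0$, ``for large $\beta<\alpha$'' means for all $\beta$ in some nonempty final segment of $\alpha$.

\begin{definition}
A \emph{key sequence} is a nonempty sequence, indexed by an ordinal, of monic polynomials $\phi_\alpha$ of degree $d_\alpha$ and elements $\gamma_\alpha\in\Lambda$. It is built recursively, together with functions $\mu_\alpha$ on $S_{d_\alpha}$ and
\[
v_\alpha\Bigl(\sum_j a_j\phi_\alpha^j\Bigr)=\min_j\{\mu_\alpha(a_j)+j\gamma_\alpha\},\qquad a_j\in S_{d_\alpha},
\]
according to the following rules.
\begin{itemize}
\item[(K0)] $\phi_0=y$ and $\mu_0=v$.
\item[(K1)] If $\alpha=\beta+1$, then $\gamma_\beta\in\Q\Gamma_E$. Let $e_\beta\ge1$ be least such that $e_\beta\gamma_\beta$ is a value of $\mu_\beta$, and let $m_\beta$ be the first element of $S_{d_\beta}$ with this value. Then $\phi_\alpha=\phi_\beta^{e_\beta}-c_\beta m_\beta$ for some $c_\beta\in k^*$, and $\mu_\alpha$ is the restriction of $v_\beta$.
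\item[(K2)] If $\alpha$ is a limit, then $\phi_\alpha$ is the first among the monic $f$ of least degree for which $(v_\beta(f))_{\beta<\alpha}$ is not eventually constant, and $\mu_\alpha$ is the eventual value of $v_\beta$.
\item[(K3)] $\gamma_\alpha>v_\beta(\phi_\alpha)$ for all $\beta<\alpha$.
\item[(K4)] $\gamma_\alpha<\mu_\alpha([\phi_\alpha,a])-v(a)$ for all $a\in E^*$.
\end{itemize}
The sequence is \emph{terminating} if it has a last term and this term has $\gamma_\alpha\notin\Q\Gamma_E$. It is \emph{complete} if it is terminating, or if it has no last term and $v_\alpha(f)$ is eventually constant for every $f$.
\end{definition}

Thus the only parameters are the $\gamma_\alpha$ and the $c_\alpha$. Since $[\phi_\alpha,a]\in S_{d_\alpha}$, the bound in (K4) is determined before $\gamma_\alpha$ is chosen. We put
\[
\ep_\alpha=\gamma_\alpha-\mu_\alpha(\phi_\alpha').
\]

\begin{proposition}\label{prop:keys}
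The following hold at each index $\alpha$ of a key sequence.
\begin{enumerate}
\item $v_\alpha$ is a strongly abelian valuation. Its graded ring is a polynomial ring $G_\alpha[T]$, where $T$ is the initial form of $\phi_\alpha$ and $G_\alpha$ is spanned by the initial forms of $S_{d_\alpha}$. The nonzero homogeneous elements of $G_\alpha$ are invertible, its part of degree zero is $k$, and its group of degrees contains $\Gamma_E$ with finite index.
\item If $\beta<\alpha$, then $v_\beta\le v_\alpha$, with equality on $S_{d_\beta}\cup\{\phi_\beta\}$. If $\alpha=\beta+1$ and $v_\beta(f)=v_\alpha(f)$, then the $v_\alpha$-initial form of $f$ lies in $G_\alpha$.
\item $\mu_\alpha(a')>\mu_\alpha(a)-\ep_\alpha$ for all nonzero $a\in S_{d_\alpha}$.
\item For large $\beta<\alpha$ we have $v_\beta(\phi_\alpha)=\mu_\alpha(\phi'_\alpha)+\ep_\beta$, and the $v_\beta$-initial form of $\phi_\alpha$ has exactly one term of positive degree in $T$. In particular, the $\ep_\alpha$ increase strictly.
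\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\alpha$, and drop this index from $\phi,\gamma,\mu,d$. For $a,b\in S_d$, let $a*b$ be the remainder of $ab$ modulo $S\phi$, and write
\[
[\phi,a]=q_a\phi+\rho(a),\qquad q_a,\rho(a)\in S_d.
\]
We will show that for nonzero $a,b\in S_d$,
\begin{gather}
v_\alpha(ab-a*b)>\mu(a)+\mu(b)=\mu(a*b),\qquad \mu(q_a)>\mu(a),\label{eq:prod}\\
\mu(\rho(a))>\mu(a)+\gamma.\label{eq:comm}
\end{gather}
For $\alpha=0$, both \eqref{eq:prod} and (3) are trivial, and \eqref{eq:comm} is (K4). So assume $\alpha>0$ in Steps 1--3. If $\alpha$ is a limit, then by (2), $v_\beta(f)$ is eventually constant if and only if the initial form of $f$ lies in $G_\beta$ for large $\beta<\alpha$.

\emph{Step 1: products.} If $f=q\phi+r$ with $r\in S_d$, then for large $\beta<\alpha$,
\begin{equation}\label{eq:div}
v_\beta(f)=\min\{v_\beta(q\phi),\mu(r)\}.
\end{equation}
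Indeed, if $\alpha=\beta+1$, the initial form $T^{e_\beta}-c_\beta\bar m_\beta$ of $\phi$ has larger degree in $T$ than that of $r$. If $\alpha$ is a limit and $q\ne0$, then $v_\beta(q\phi)$ is nondecreasing and not eventually constant, so it eventually differs from $\mu(r)$.

Let $G_\alpha$ be the graded space of $(S_d,\mu)$. In the successor case $G_\alpha=\bigoplus_{j<e_\beta}G_\beta T^j$, and by \eqref{eq:div} the operation $*$ induces the product of $G_\beta[T]/(T^{e_\beta}-c_\beta\bar m_\beta)$. By minimality of $e_\beta$, every homogeneous element is a monomial $gT^j$, and nonzero ones are invertible. In the limit case $v_\beta(ab)$ is eventually constant, so \eqref{eq:div} forces $ab\sim a*b$ with respect to $v_\beta$ for large $\beta$, and $G_\alpha=\bigcup G_\beta$.

In both cases $G_\alpha$ is commutative and $\mu(a*b)=\mu(a)+\mu(b)$. The index in (1) is at most $d$, because elements with values in different cosets of $\Gamma_E$ are left $E$-independent. The two inequalities in \eqref{eq:prod} follow by applying \eqref{eq:div} to $ab$ and to $[\phi,a]$, using (K3) and the fact that $v_\beta$ is strongly abelian.

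\emph{Step 2: derivatives.} Let $f$ have $v_\beta$-initial form $Q(T)$. By the Leibniz rule and (3) at $\beta$, we have $v_\beta(f')\ge v_\beta(f)-\ep_\beta$. If $Q$ is nonconstant, equality holds, and the initial form of $f'$ is $dQ/dT$ times that of $\phi_\beta'$. For $f=\phi$ and large $\beta$, the form $Q$ is nonconstant. In the limit case it is linear, since the initial form of $\phi'$ lies in $G_\beta$. This proves (4). Taking $f\in S_d$ and using $\ep_\beta<\ep_\alpha$ gives (3).

\emph{Step 3: commutators.} Extend $\rho$ to $S$ by letting $\rho(f)$ be the remainder of $\phi f$. For $a\in S_d$ and $g\in S$ we have
\[
\phi ag=(a+q_a)\phi g+\rho(a)g.
\]
Together with \eqref{eq:prod}, this gives a Leibniz rule for nonzero $a_1,\dots,a_s\in S_d$:
\begin{itemize}
\item[(L)] $\rho(a_1\cdots a_s)$ is a sum of $s$ terms, and the $i$-th has initial form $\overline{\rho(a_i)}\prod_{j\ne i}\bar a_j$ in $G_\alpha$.
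\end{itemize}
Put $\ell(a)=\mu(\rho(a))-\mu(a)$ for nonzero $a\in S_d$. Let $\alpha_0\le\alpha$ be the first index with $d_{\alpha_0}=d$. If $\eta\le\alpha_0$ and $\ell(\phi_\beta)>\gamma$ for all $\beta<\eta$, then $\ell>\gamma$ on $S_{d_\eta}$. For $\eta=0$ this is (K4). In general it follows by induction from (L), on expanding in powers of $\phi_\beta$ for large $\beta<\eta$.

Suppose that \eqref{eq:comm} fails. Then there is a first $\beta_0<\alpha_0$ with $\ell(\phi_{\beta_0})\le\gamma$. Call $\beta<\alpha_0$ \emph{critical} if $\ell(\phi_\beta)<\ell(a)$ for all nonzero $a\in S_{d_\beta}$. Thus $\beta_0$ is critical. If $\beta$ is critical, then (L) gives
\begin{equation}\label{eq:crit}
\mu(\rho(f))\ge v_\beta(f)+\ell(\phi_\beta)\qquad(f\in S).
\end{equation}
Since the characteristic is zero, equality holds if the $v_\beta$-initial form of $f$ has exactly one term of positive degree.

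Let $\beta_0<\eta<\alpha_0$, and suppose that all indices in $[\beta_0,\eta)$ are critical. For nonzero $a\in S_{d_\eta}$ and large $\beta<\eta$, we obtain from \eqref{eq:crit}, (4) and (K3) that
\[
\ell(\phi_\eta)=\ell(\phi_\beta)+v_\beta(\phi_\eta)-\gamma_\eta<\ell(\phi_\beta)\le\ell(a).
\]
So every index in $[\beta_0,\alpha_0)$ is critical.

Finally, $\mu(\phi-\phi_{\alpha_0})\ge\gamma_{\alpha_0}$: if $\alpha_0<\alpha$, apply \eqref{eq:div} to $\phi_{\alpha_0}$. Hence $\phi$ and $\phi_{\alpha_0}$ have the same $v_\beta$-initial form for large $\beta<\alpha_0$. Equality in \eqref{eq:crit} now gives $\rho(\phi)\ne0$. This is absurd, since $\phi^2\in S\phi$.

\emph{Step 4: conclusion.} The graded space of $(S,v_\alpha)$ is $G_\alpha[T]$. By \eqref{eq:prod} and \eqref{eq:comm}, left multiplication by $a\in S_d$ and by $\phi$ induces multiplication by $\bar a$ and by $T$. So left multiplication by any $f$ induces multiplication by its initial form. As $G_\alpha[T]$ is a commutative domain, (1) follows.

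Iterating \eqref{eq:div} gives $v_\beta(\sum a_j\phi^j)=\min_j\{\mu(a_j)+jv_\beta(\phi)\}$ for large $\beta$. With (K3), this proves (2) except for the equality at $\phi_\beta$. That equality follows from $v_\alpha(\phi_{\beta+1})\ge\gamma_{\beta+1}>e_\beta\gamma_\beta=v_\alpha(m_\beta)$.
\end{proof}

\begin{theorem}\label{thm:step}
Let $D$ be the quotient division ring of $S$. Every extension of $v$ to $D$ with residue field $k$ is strongly abelian. Sending a complete key sequence to the eventual value of the $v_\alpha$ is a bijection onto the set of such extensions with values in $\Lambda$.

For a terminating sequence, $\Gamma_D/\Gamma_E$ is finitely generated of rational rank one. Otherwise it is a torsion group.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:keys}, a complete sequence defines a strongly abelian valuation $w$ with graded ring $G_\alpha[T]$, where $\gamma_\alpha\notin\Q\Gamma_E$, or $\bigcup G_\alpha$. This gives the residue field and the value group. The sequence is recovered from $w$ by $\gamma_\alpha=w(\phi_\alpha)$ and $\phi_\alpha^{e_\alpha}\sim c_\alpha m_\alpha$.

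Conversely, let $w$ be any extension with residue field $k$. Let $\sigma$ be conjugation by an element of $E^*$; it preserves the relation $\sim$. We show that $\sigma f\sim f$ for nonzero $f\in S$, by induction on the degree. We may assume that $f$ is monic and that $g=\sigma f-f$ is nonzero. Then $g$ has smaller degree, so $\sigma g\sim g$. If $w(g)<w(f)$, then $\sigma f\sim g\sim\sigma g$, whence $f\sim g$, which is impossible. If $w(g)=w(f)$, then $f\sim cg$ with $c\in k^*$, whence $\sigma f\sim f$, which is again impossible. So $w(g)>w(f)$.

Thus $fa\sim af$ for $a\in E^*$, and $\Gamma_E$ is central in the value group. In an ordered group, an element with a central positive multiple is central. So the elements with a positive multiple in $\Gamma_E$, together with any one further element, generate an abelian group. All values in the following construction lie in such a group.

We build a key sequence with $\gamma_\alpha=w(\phi_\alpha)$ and $w=\mu_\alpha$ on $S_{d_\alpha}$, and hence $w\ge v_\alpha$. At $\alpha=\beta+1$, choose $c_\beta$ so that $\phi_\beta^{e_\beta}\sim c_\beta m_\beta$. The nonzero terms of a sum $\sum_{j<e_\beta}a_j\phi_\beta^j$ have distinct values, so $w=\mu_\alpha$ on $S_{d_\alpha}$. At a limit, $w(f)=v_\beta(f)$ whenever the initial form of $f$ lies in $G_\beta$, so the same conclusion holds. In both cases (K3) holds, and (K4) follows from $\phi_\alpha a\sim a\phi_\alpha$.

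By (K3) the $\phi_\alpha$ are distinct, so the construction ends with a complete sequence. If it is not terminating, it defines $w$ by the argument just given for limits. If it is terminating, it defines $w$ because the nonzero terms of an expansion in the last $\phi_\alpha$ have distinct values.
\end{proof}

\begin{remark}
The construction has no dead ends. By \eqref{eq:div}, every upper bound in (K4) exceeds every lower bound in (K3). So a suitable $\gamma_\alpha$ always exists after enlarging $\Lambda$.
\end{remark}

\section{Valuations and orderings on $\A_n(\R)$}\label{sec:weyl}

List the generators of $\A_n(\R)$, in any order, as $t_1,\dots,t_{2n}$. Let $E_j$ be the division algebra generated by $t_1,\dots,t_j$. Then $E_0=\R$, and $E_j$ is the quotient division ring of $E_{j-1}[t_j;\operatorname{ad}t_j]$.

\begin{theorem}\label{thm:class}
Every valuation on $\A_n(\R)$ with residue field $\R$ takes values in some divisible ordered abelian group $\Lambda$.
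\begin{enumerate}
\item Those with values in a given $\Lambda$ are in bijection with the lists of $2n$ complete key sequences, called \emph{blocks}. The $j$-th block is formed in $E_{j-1}[t_j;\operatorname{ad}t_j]$, over the valuation defined by the preceding blocks.
\item In \textup{(K4)} it suffices to let $a$ run through the key polynomials of the preceding blocks.
\item The rational rank is the number of terminating blocks.
\item The orderings of $\A_n(\R)$ are in bijection with the pairs consisting of such a valuation, taken up to equivalence, and a homomorphism from its value group to $\{\pm1\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion, (1) and (3) follow by applying Theorem \ref{thm:step} repeatedly.

For (2), note that the rule (L) was proved without using (K4) at the current index. By (L), the elements $a\in E_{j-1}^*$ satisfying (K4) form a group containing $\R^*$. This group contains every sum of its elements whose value is the minimum of the values of the summands. By induction along the preceding blocks, every element of $E_{j-1}^*$ is obtained from their key polynomials and $\R^*$ by these operations.

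For (4), we use the Baer--Krull theorem in the following form \cite{Tsc}, \cite[Section 6]{Vuk}: the orderings compatible with a strongly abelian valuation correspond to the pairs of an ordering of the residue field and a homomorphism from the value group to $\{\pm1\}$. A compatible valuation with residue field $\R$ is equivalent to the natural one.
\end{proof}

For $n=1$ and $v(x)=-1$, the first block consists of $x$ alone. Since $[\phi,x]=\phi'$, condition (K4) reads $\ep_\alpha<1$. At a finite index $i$ this is
\[
v(x)+v(y)+\sum_{j<i}(\gamma_{j+1}-e_j\gamma_j)<0,
\]
the counterpart of the inequality $\sum v(\omega_j)<0$ in \cite{Vuk}. The proof of Theorem \ref{thm:class} applies equally to every iterated differential polynomial algebra over $\R$.

We now determine the value groups. For the commutative analogue, see \cite{Kuh}.

\begin{theorem}\label{thm:groups}
An ordered abelian group $\Gamma$ is the value group of a valuation on $\A_n(\R)$ with residue field $\R$ if and only if either $\Gamma\cong\Z^{2n}$ as a group, or $\Gamma$ is noncyclic of rational rank less than $2n$.
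\end{theorem}

\begin{proof}
The rational rank $r$ is at most $2n$. If $r=2n$, all blocks terminate and $\Gamma$ is finitely generated. If $\Gamma$ were cyclic, generated by $v(\pi)$, then $x_1$ and $y_1$ would be limits of elements of the commutative ring $\R[\pi,\pi^{-1}]$, and so would commute. This proves necessity.

For sufficiency, it is enough to find a valuation $\nu$ on the commutative field $\R(t_1,\dots,t_{2n})$, with value group $\Gamma$ and residue field $\R$, such that
\begin{equation}\label{eq:raise}
\nu(\partial f/\partial t_i)>\nu(f)\quad\text{for all $i$ and all nonzero polynomials $f$.}
\end{equation}
Indeed, the product of normally ordered symbols in $\A_n(\R)$ is $\sum_J\partial_y^Jf\,\partial_x^Jg/J!$, and by \eqref{eq:raise} it is $\sim fg$. If $\Gamma\cong\Z^{2n}$, take the monomial valuation given by a basis of negative elements.

Now let $\Gamma$ be noncyclic with $r<2n$. It is countable and has a nonzero order-preserving homomorphism $\pi$ to $\R$. There is an infinite sequence of positive generators $e_1,e_2,\dots$ of $\Gamma$ with $\sum\pi(e_m)<\infty$. If $\pi(\Gamma)$ is dense, this holds because each element is an integer combination of two positive elements with arbitrarily small images. Otherwise $\ker\pi\ne0$, and we take its positive elements and one more generator.

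Choose $\sigma\in\Gamma$ with $\pi(\sigma)>\sum\pi(e_m)$, and put $g_m=-2\sigma+e_1+\dots+e_m$, so that $-2\sigma\le g_m<-\sigma$. Choose rationally independent $\lambda_1,\dots,\lambda_r<-\sigma$, and real numbers $c_{jm}$ that are algebraically independent over $\Q$. Define $\nu$ by the substitution
\[
t_i\mapsto s^{\lambda_i}\quad(i\le r),\qquad t_j\mapsto\sum_{m\ge0}c_{jm}s^{g_m}\quad(j>r)
\]
into the Hahn field $\R((s^\Gamma))$.

Let $\nu_m\le\nu$ be the monomial valuation on $\R[s^\Gamma][t_{r+1},\dots,t_{2n}]$ in which the variables $t_j-\sum_{l<m}c_{jl}s^{g_l}$ have value $g_m$. For $i\le r$, the extension of $\partial/\partial t_i$ to $\R[s^\Gamma]$ raises values by more than $\sigma$. It follows that all $2n$ partial derivatives strictly raise $\nu_m$. Given $f\ne0$, for all but finitely many $m$ the $c_{jm}$ are algebraically independent over the field generated by the coefficients of $f$ and the $c_{jl}$ with $l<m$. For such $m$ we have $\nu(f)=\nu_m(f)$. Hence the substitution is injective and \eqref{eq:raise} holds.

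It remains to compute the value group. Let $K^h\subseteq\R((s^\Gamma))$ be the henselization of the image field $K$; it has the same value group. If $f\in K^h$ and $f\sim s^g$, choose $N\ge1$ with $s^{Ng}\in K$. Hensel's lemma applied to $f^N/s^{Ng}$ gives $s^g\in K^h$. Removing the terms of the image of $t_{2n}$ one at a time, we see that all $g_m$ are values.
\end{proof}

\section{Series expansions of orderings on $\A_2(\R)$}\label{sec:two}

A derivation $\theta$ is \emph{$\ep$-small} on a set if $v(\theta a)>v(a)+\ep$ for all its nonzero elements $a$. For a subset $I$ of a divisible ordered abelian group $\Lambda$, we denote by ``$I^+$ over $\Lambda$'' a new element $\omega$, where $\Lambda\oplus\Q\omega$ is ordered so that $\omega<\lambda$ exactly when $\lambda$ exceeds every element of $I$. On a ring with values in $\Lambda$, a derivation that is $\ep$-small for all $\ep\in I$ is $I^+$-small.

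We use the ultrametric fixed point theorem \cite{PC}: a map from a nonempty spherically complete ultrametric space to itself that strictly decreases all nonzero distances has a unique fixed point.

\subsection{Roots of key polynomials}
Let $M$ be an ordered division $\R$-algebra whose natural valuation is strongly abelian and spherically complete, with divisible value group. Let $\delta$ be an $\R$-linear derivation of $M$. For $H\in M$ put $\theta_H=\delta-\operatorname{ad}H$. If $f=\sum b_j(y-H)^j\in M[y;\delta]$, put $f(H)=b_0$. Then $b_j=f^{(j)}(H)/j!$. We call $H$ a \emph{root} of $f$ if $f(H)=0$.

If $\theta_H$ is $\ep$-small on $M$, then $v_{H,\ep}(f)=\min\{v(b_j)+j\ep\}$ is a strongly abelian valuation, by Proposition \ref{prop:keys} with $\alpha=0$. Adding an element of value at least $\ep$ to $H$ changes neither the smallness nor $v_{H,\ep}$. If $\ep\notin\Gamma_M$, each choice of sign for $y-H$ defines an ordering, in which a polynomial has the sign of its term of least value.

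\begin{lemma}\label{lem:hensel}
Let $\theta_H$ be $\ep$-small on $M$, and let $f=\sum b_j(y-H)^j$ with $b_1\ne0$. Suppose that $v(b_j)+j\ep\ge v(b_1)+\ep$ for all $j$, strictly for $j=0$. Then $f$ has exactly one root $H+\eta$ with $v(\eta)>\ep$.
\end{lemma}

\begin{proof}
We have $f(H+\eta)=\sum b_jN_j(\eta)$, where $N_0=1$ and $N_{j+1}=N_j\eta+\theta_HN_j$. For distinct $\eta,\tilde\eta$ of value greater than $\ep$, induction gives $v(N_j(\eta))>j\ep$ for $j\ge1$, and
\[
v(N_j(\eta)-N_j(\tilde\eta))>v(\eta-\tilde\eta)+(j-1)\ep\qquad(j\ge2).
\]
So $\eta\mapsto\eta-b_1^{-1}f(H+\eta)$ is a strict contraction. It preserves the ball $v(\eta)\ge v(b_1^{-1}b_0)$, and the fixed point theorem applies.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $E\subseteq M$ be a $\delta$-stable division subalgebra with the following property.
\begin{itemize}
\item[(T)] If $H\in M$ and $\ep\in\Q\Gamma_E$, if $\theta_H$ is $\ep$-small on $E$, and if $v(\theta_Ha)\in\Q\Gamma_E\cup\{\infty\}$ for all $a\in E$, then $\theta_H$ is $\ep$-small on $M$.
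\end{itemize}
Let $P$ be an ordering of $S=E[y;\delta]$ extending that of $E$. Take the key sequence of its natural valuation $v$, and put
\[
I=\{\ep\in\Q\Gamma_E:\ep\le\ep_\alpha\text{ for some }\alpha\}.
\]
Then there are $H\in M$ and a sign for $y-H$ such that:
\begin{enumerate}
\item $\theta_H$ is $\ep$-small on $M$ for all $\ep\in I$, and $\ep_\alpha$-small on $E$ for all $\alpha$;
\item the ordering defined by $v_{H,\omega}$ extends $P$ whenever $\omega\notin\Gamma_M$, the derivation $\theta_H$ is $\omega$-small on $M$, and $\{\ep\in\Q\Gamma_E:\ep<\omega\}=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct roots $H_\alpha$ of $\phi_\alpha$, beginning with $H_0=0$, such that:
\begin{itemize}
\item[(a)] $f(H_\alpha)$ has the value and sign of $f$, for all $f\in S_{d_\alpha}$;
\item[(b)] $\theta_{H_\alpha}$ is $\ep_\alpha$-small on $E$, and $\ep$-small on $M$ for all $\ep\le\ep_\alpha$ in $\Q\Gamma_E$.
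\end{itemize}
For $\alpha=0$, (b) follows from (K4) and (T). Applying (a) to derivatives and using Proposition \ref{prop:keys}(3) also gives:
\begin{itemize}
\item[(c)] if $y-H_\alpha$ is given the value $\ep_\alpha$, then each nonzero $f\in S_{d_\alpha}$ is dominated by its constant term, and $\phi_\alpha$ by its linear term.
\end{itemize}

Suppose that $H_\beta$ has been found and $\beta$ is not the last index. By (c), $v_{H_\beta,\ep_\beta}$ restricts to $v_\beta$. Every positive element of $M$ is $\sim$ an $e_\beta$-th power. So we can choose $\eta_\beta$ of value $\ep_\beta$ such that $\phi_\beta'(H_\beta)\eta_\beta$ has the sign of $\phi_\beta$, and its $e_\beta$-th power is $\sim c_\beta m_\beta(H_\beta)$. Put
\[
B_\beta=\{H\in M:v(H-H_\beta-\eta_\beta)>\ep_\beta\}.
\]
Evaluation at $H\in B_\beta$ induces a homomorphism from $G_\beta[T]$ to the graded ring of $M$. Like the natural map to the graded ring of $(S,v)$, it kills $T^{e_\beta}-c_\beta\bar m_\beta$. The two maps send each nonzero homogeneous monomial $gT^j$ to nonzero elements of the same sign. Consequently, for $H\in B_\beta$ and nonzero $f\in S$:
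\begin{itemize}
\item[(d)] if $v(f)=v_\beta(f)$, then $f(H)$ has the value and sign of $f$; otherwise $v(f(H))>v_\beta(f)$.
\end{itemize}

Now let $\alpha>0$. For large $\beta<\alpha$ we have $v(\phi'_\alpha)=v_\beta(\phi'_\alpha)$ and $v(\phi_\alpha)>v_\beta(\phi_\alpha)=v(\phi'_\alpha)+\ep_\beta$. By (d) and Lemma \ref{lem:hensel}, applied at $H_\beta+\eta_\beta$, the polynomial $\phi_\alpha$ has a unique root $H_\alpha$ in $B_\beta$. Inductively the $B_\beta$ are nested, so $H_\alpha$ lies in all of them. Thus (d) gives (a).

Write $\phi_\alpha=\sum_{j\ge1}b_j(y-H_\alpha)^j$ and $\theta=\theta_{H_\alpha}$. For $a\in E$,
\[
[\phi_\alpha,a](H_\alpha)=\sum_{j\ge1}b_j\theta^ja.
\]
Since $\theta$ is $\ep_\beta$-small and $v(b_j)\ge v(b_1)-(j-1)\ep_\beta$, the first term dominates unless $\theta a=0$. Hence
\[
v(\theta a)=v([\phi_\alpha,a])-v(\phi'_\alpha)\in\Q\Gamma_E\cup\{\infty\}.
\]
Now (K4) and (T) give (b).

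If the sequence terminates, take the last $H_\alpha$, and choose the sign of $y-H_\alpha$ so that the linear term of $\phi_\alpha$ has the sign of $\phi_\alpha$. Both (c) and the dominant term of a $\phi_\alpha$-expansion depend only on the cut of $\ep_\alpha$ in $\Q\Gamma_E$. This gives (2).

Otherwise choose $H\in\bigcap B_\beta$, by spherical completeness. The initial form of a given $f\ne0$ lies in $G_\beta$ for large $\beta$. So $f$ is dominated by $f(H)$ for $v_{H,\ep_\beta}$, and hence for $v_{H,\omega}$. Now (d) gives (2). In both cases (1) follows from (b).
\end{proof}

\subsection{The expansion}
Denote the generators of $\A_2(\R)$ by $t,x,y,p$, with $[p,t]=[y,x]=1$, and form the blocks in this order. We make a triangular substitution
\begin{equation}\label{eq:subst}
t=c\pm\tau,\qquad x=h_x\pm u,\qquad y=h_y\pm z,\qquad p=h_p\pm w.
\end{equation}
The four signs are arbitrary, and $\kappa$ denotes the product of the second and third. Order the $\Q$-vector space with basis $v(\tau),v(u),v(z),v(w)$ in such a way that
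\begin{equation}\label{eq:uz}
v(u)+v(z)<0.
\end{equation}
Let $F\subset L\subset\HH$ be the spaces of real Hahn series with rational exponents in $\tau$, in $\tau,u$, and in $\tau,u,z$, respectively. We require $c\in\R$, $h_x\in F$, $h_y\in L$ and $h_p\in\HH$.

Give $\HH$ the usual product of pseudodifferential symbols,
\[
f\star g=\sum_{m\ge0}\frac{\kappa^m}{m!}\,\partial_z^mf\,\partial_u^mg.
\]
The sum exists by \eqref{eq:uz} and Neumann's lemma \cite{Neu}. Series of this kind were used to solve noncommutative equations by Makar-Limanov \cite{ML}. Since $f\star g\sim fg$, the fixed point theorem shows that $\HH$ is a division ring. Ordered by leading coefficients, $F$, $L$ and $\HH$ satisfy the assumptions made on $M$. From now on we omit the symbol $\star$. We have $[y,x]=1$, $[f,u]=\kappa\partial_zf$ and $[z,f]=\kappa\partial_uf$.

Let $\partial_t$ be the $F$-linear combination of $\partial_\tau$ and $\partial_u$ with $\partial_tt=1$ and $\partial_tx=0$. It commutes with $\partial_u$ and $\partial_z$, so it is a derivation of $\HH$. For $g\in L$, the formula
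\[
f\longmapsto\sum_{m\ge1}\frac{\kappa^{m-1}}{m!}\,(\partial_u^{m-1}g)\,\partial_z^mf
\]
also defines a derivation. Indeed, it is $\kappa$ times the commutator with a $u$-primitive of $g$, computed in $\HH[\log u]$. It kills $L$ and sends $z$ to $g$. Adding it to $\partial_t$, with $g=\mp\partial_th_y$, gives a derivation $\delta$ with $\delta t=1$ and $\delta x=\delta y=0$. Thus $\A_2(\R)$ embeds in $\HH[p;\delta]$.

Every $\theta=\theta_H$ commutes with the infinite sums in $\HH$. Put $\ell(f)=v(\theta f)-v(f)$. Then $\ell(fg)\ge\min\{\ell(f),\ell(g)\}$, and $\ell(f^N)=\ell(f)$ for nonzero integers $N$. Therefore
\begin{equation}\label{eq:gens}
\ell(f)\ge\min\{\ell(\tau),\ell(u),\ell(z)\}\qquad(f\in\HH^*),
\end{equation}
and similarly on $L$ and $F$ with fewer generators. Call \eqref{eq:subst} \emph{admissible} if
\begin{equation}\label{eq:adm}
v([w,\xi])>v(w)+v(\xi)\qquad\text{for }\xi=\tau,u,z.
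\end{equation}
By \eqref{eq:gens}, an admissible substitution orders $\HH[p;\delta]$ by the sign of the leading coefficient in $\tau,u,z,w$.

\begin{theorem}\label{thm:exp}
The orderings of $\A_2(\R)$ are exactly those induced by the substitutions \eqref{eq:subst} that satisfy \eqref{eq:uz} and \eqref{eq:adm}.
\end{theorem}

\begin{proof}
Let $P$ be an ordering. Put $K=\R(t,x)$, and let $E$ be the division algebra generated by $t,x,y$. Let $I_x,I_y,I_p$ be the sets $I$ of Lemma \ref{lem:ext} for the last three blocks. For a key polynomial $\psi$ of any block, write $\ep_\psi=v(\psi)-v(\psi')$. Choose $c$ and the first sign so that $\tau>0$ and $v(\tau)\ne0$.

Apply Lemma \ref{lem:ext} to $\R(t)\subset F$ with the zero derivation, for which (T) is trivial. This gives $h_x$. If the $x$-block terminates, let $v(u)$ be its last $\ep_\psi$. Otherwise let $v(u)=I_x^+$ over $\Q\Gamma_E$. Then $K$ is an ordered subfield of $L$.

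Suppose that $\partial_x$ is $\ep$-small on $K$, where $\ep\in\Q\Gamma_E$. Testing on the key polynomials $\psi$ of the $x$-block gives $-\ep>\ep_\psi$. Hence $-\ep>v(u)$, and $\partial_x=\pm\partial_u$ is $\ep$-small on $L$. So Lemma \ref{lem:ext} applies to $K\subset L$ and gives $h_y$. If the $y$-block terminates, let $v(z)$ be its last $\ep_\psi$. Otherwise let $v(z)=I_y^+$ over $\Q\Gamma_E+\Q v(u)$. In both cases $\partial_x$ is $v(z)$-small on $L$. Thus \eqref{eq:uz} holds, and $E$ is an ordered division subalgebra of $\HH$.

It remains to verify (T) for $E\subset\HH$, since Lemma \ref{lem:ext} with $v(w)=I_p^+$ over $\Gamma_\HH$ then finishes the proof. Let $\theta=\theta_H$ and $\ep$ be as in (T). We know that $\ell(\tau)>\ep$, and by \eqref{eq:gens} we must show that $\ell(u)>\ep$ and $\ell(z)>\ep$. Applying $\theta$ to $[z,u]=\kappa$ gives
\begin{equation}\label{eq:trace}
\partial_u\theta u+\partial_z\theta z=0.
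\end{equation}
In particular, if $\ell(u)<\ell(z)$, the leading monomial of $\theta u$ does not involve $u$. The same holds with $u$ and $z$ interchanged.

Write a key polynomial of the $x$-block as $\psi=\sum b_ju^j$ with $b_j\in F$. Since $v(\psi')\in\Gamma_F$, the constant term $\pm b_1$ dominates $\psi'$. We have
\begin{equation}\label{eq:split}
\theta\psi=\sum\theta(b_j)u^j+\sum b_j\theta(u^j).
\end{equation}
The first sum has value at least $v(\psi)+\ell(\tau)$, and the second has value $v(\psi')+v(\theta u)$. As $\ell(\psi)>\ep$, we get
\begin{equation}\label{eq:bound}
v(\theta u)-\ep>\ep_\psi.
\end{equation}
If the $x$-block terminates, this says that $\ell(u)>\ep$.

Suppose that it does not terminate and that $\ell(u)\le\ep$. By \eqref{eq:bound} and the choice of $v(u)$, we reach a contradiction as soon as $v(\theta u)\in\Q\Gamma_E$. There are two cases.

First let the $y$-block terminate. Then $\Q\Gamma_E=\Q v(\tau)+\Q v(z)$, and $z^N\sim f$ for some $N\ge1$ and $f\in E$. Let $\ell_0\le\ep$ be the minimum in \eqref{eq:gens}. Both $\theta f$ and $\theta(z^N-f)$ have value greater than $v(z^N)+\ell_0$. So $\ell(z)>\ell_0$, and therefore $\ell(u)=\ell_0<\ell(z)$. By \eqref{eq:trace}, $v(\theta u)\in\Q\Gamma_E$.

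Next suppose that the $y$-block does not terminate. Then $\Q\Gamma_E=\Q v(\tau)$ is archimedean, and $I_x$ is bounded above in it by \eqref{eq:uz}. Also $\ell(\tau)=-v(\tau)$. Hence there is $\psi$ with $\ep_\psi+\ell(\tau)-\ep>v(u)$. For this $\psi$, the second sum dominates in \eqref{eq:split}. So $v(\theta u)=v(\theta\psi)-v(\psi')\in\Q\Gamma_E$, by the hypothesis of (T).

Thus $\ell(u)>\ep$, and $\theta$ is $\ep$-small on $L$. Repeating \eqref{eq:split} for the key polynomials $\chi$ of the $y$-block gives $v(\theta z)-\ep>\ep_\chi$. If that block terminates, we are done. Otherwise suppose that $\ell(z)\le\ep<\ell(u)$. Then $v(\theta z)\in\Gamma_L$ by \eqref{eq:trace}, and the choice of $v(z)$ gives $v(\theta z)-\ep>v(z)$, a contradiction.
\end{proof}

\subsection{Density of the orderings of maximal rank}

\begin{theorem}\label{thm:dense}
If a finite set $\Sigma\subset\A_2(\R)$ is positive in some ordering, then it is positive in an ordering of rational rank $4$.
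\end{theorem}

\begin{proof}
Take the substitution constructed in the proof of Theorem \ref{thm:exp}. If the $p$-block does not terminate, choose $\beta$ so that the initial forms of $\Sigma$ lie in $G_\beta$. Replace $h_p$ by the root $H_\beta$, and $v(w)$ by $\{\ep_\beta\}^+$ over $\Gamma_\HH$. The substitution remains admissible and $\Sigma$ remains positive. The new $p$-block terminates, because $\phi_\beta$ has no constant term in $w$.

We may therefore assume that $h_p$ is one of the roots $H_\alpha$. It suffices to increase the number of terminating blocks among those of $x$ and $y$, while keeping $\Sigma$ positive.

If the $y$-block does not terminate, put $\xi=z$ and $I=I_y$. If it terminates but the $x$-block does not, put $\xi=u$ and $I=I_x$. Let $\Lambda_0$ be the $\Q$-span of the values of the other two of $\tau,u,z$. Then $\Gamma_E\subseteq\Lambda_0$ and $v(\xi)=I^+$ over $\Lambda_0$.

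For $i\in I$, reorder the monomials by giving $\xi$ the value $\{i\}^+$ over $\Lambda_0$. Call the resulting valuation $v^{(i)}$ and the resulting series ring $\HH_i$. Any single comparison of monomials is the same for $v^{(i)}$ as for $v$ when $i$ is large. Let $\HH_i^+\subset\HH_i$ be the spherically complete subring in which the exponents of $\xi$ are nonnegative integers.

On the support of an element of $\HH_i^+$, the product of the order by $v^{(i)}$ and the order by the exponent of $\xi$ is a well partial order. It is refined by $v$ and by every $v^{(i')}$ with $i'\ge i$. So the $\HH_i^+$ form an increasing chain of subrings of $\HH$; let $\HH^+$ be their union. The partial order has finitely many minimal elements. Hence each element of $\HH^+$ has the same leading term for $v^{(i)}$ as for $v$ when $i$ is large. If this term does not involve $\xi$, the element is invertible in $\HH^+$, by the fixed point theorem.

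We claim that $h_y,h_p\in\HH^+$. Note that $K\subset\HH^+$. Once $h_y\in\HH^+$ is known, we also have $E\subset\HH^+$, and $\delta$ preserves $\HH_i^+$ for large $i$. If $\xi=z$, then $h_y\in L\subset\HH^+$. If $\xi=u$, then $h_y$ is the last root of the $y$-block. So it suffices to show that all roots $H_\alpha$ lie in $\HH^+$, first for the $y$-block and then for the $p$-block.

We use induction on $\alpha$. The root $H_\alpha$ was obtained from Lemma \ref{lem:hensel} at $H_\beta+\eta_\beta$, where $\eta_\beta$ can be taken to be a single term not involving $\xi$. The coefficients $b_j$ and the element $b_1^{-1}$ lie in $\HH^+$. By \eqref{eq:gens}, the hypotheses of that lemma are finitely many comparisons of leading monomials, so they hold for $v^{(i)}$ when $i$ is large. The contraction in its proof preserves $\HH_i^+$, and it preserves $L\cap\HH_i^+$ in the case of the $y$-block. Its fixed point there gives a root in $B_\beta$, which is $H_\alpha$ by uniqueness. This proves the claim.

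Admissibility, and the choice of the dominant term of each element of $\Sigma$, impose finitely many strict upper and lower bounds on $v(w)$. These bounds are values of monomials in $\tau,u,z$, so they remain consistent for $v^{(i)}$ when $i$ is large. With a suitable value of $w$, the same series therefore give an admissible substitution over $\HH_i$ in which $\Sigma$ is positive.

Choose a key polynomial $\chi=\sum b_j\xi^j$ of the original block of $\xi$ with $\ep_\chi>i$. Then $v(b_0)\ge v(b_1)+\ep_\chi>v^{(i)}(b_1\xi)$. So the new leading monomial of $\chi$ involves $\xi$, and the new block terminates. If $\xi=z$, the $x$-block is unchanged. If $\xi=u$, the $y$-block still terminates for large $i$, because its old last key polynomial has no constant term in $z$.
\end{proof}

\section{Orderings on $\A_n(\R)$ for $n\ge3$}\label{sec:three}

Let $R$ be the field of real Laurent series, Puiseux series, or Hahn series with rational exponents, in $x_1^{-1}$. We write $R\A_n$ for the iterated differential polynomial ring over $R$ in the other $2n-1$ generators, with $[y_1,f]=df/dx_1$ for $f\in R$. For $n=1$, the last two choices give the rings of \cite{MZ}.

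For $n\ge3$, denote $x_1,y_1,x_2,y_2,x_3$ by $t,p,x,y,s$. Fix $\lambda\in\R$ and put
\[
a=1+\lambda/t,\qquad Z=p-axy+s(x+y),\qquad X=x/s,\qquad Y=y/s.
\]
The operator \eqref{eq:f} is $(tZ)^2-t^2$, so it is negative in an ordering exactly when $|Z|<1$. The derivation $\theta=\operatorname{ad}Z$ satisfies
\begin{equation}\label{eq:flow}
\theta t=1,\qquad\theta s=0,\qquad\theta X=1-aX,\qquad\theta Y=aY-1.
\end{equation}

In this section a prime denotes $d/dt$. For real $b\ne0$, the equation $f'=baf$ has no nonzero solution in $\R((t^{-1}))$. So the last two equations in \eqref{eq:flow} have unique solutions there. They are the series of Euler type $\hat X=\sum_{m\ge0}c_mt^{-m}$ and $\hat Y=\sum_{m\ge0}d_mt^{-m}$ given by
\[
c_0=d_0=1,\qquad c_{m+1}=(m-\lambda)c_m,\qquad d_{m+1}=-(m+\lambda)d_m.
\]
If $\lambda\in\Z$, one of them is a finite sum. Otherwise both diverge, so neither is rational. The next lemma is a standard argument of Kolchin--Ostrowski type.

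\begin{lemma}\label{lem:indep}
If $\lambda\notin\Z$, then $\hat X$ and $\hat Y$ are algebraically independent over $\R(t)$.
\end{lemma}

\begin{proof}
Let $\theta$ act on the commutative ring $\R(t)[X,Y]$ by \eqref{eq:flow}. The ideal of relations is $\theta$-stable. Suppose it is nonzero. Take a monic $Q$ in it whose leading monomial $X^iY^j$ is least in the graded lexicographic order. By minimality, $\theta Q=(j-i)aQ$.

The coefficient of any other monomial of degree $i+j$ satisfies $f'=baf$ with $b\ne0$, and so vanishes. If $i>0$, the coefficient $f$ of $X^{i-1}Y^j$ therefore satisfies $f'+af+i=0$, so $\hat X=-f/i$ is rational. If $j>0$, the coefficient $f$ of $X^iY^{j-1}$ satisfies $f'-af-j=0$, so $\hat Y=-f/j$ is rational. Both are impossible.
\end{proof}

\begin{theorem}\label{thm:wild}
Let $n\ge3$. The operator $f_\lambda$ is positive in every ordering of $\A_n(\R)$ if and only if $\lambda\in\Z$. For $\lambda\notin\Z$, it is negative in some ordering in which $x_1$ is positive and infinite.

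Every ordering in which $f_\lambda$ is negative has a nonarchimedean value group of rational rank less than $2n$, and does not extend to $R\A_n$.
\end{theorem}

\begin{proof}
Consider an ordering of $\A_n(\R)$ or of $R\A_n$ with $|Z|<1$. By Theorem \ref{thm:step}, its natural valuation is strongly abelian. Since $v(Z)\ge0$,
\begin{equation}\label{eq:contract}
v(\theta f)>v(f)\qquad\text{for all }f\ne0.
\end{equation}
Taking $f=t$ gives $v(t)<0$, and so $a\sim1$. If $\hat X$ lies in the coefficient field $\R(t)$ or $R$, then $f=X-\hat X$ is nonzero and $\theta f=-af$, contrary to \eqref{eq:contract}. The same applies to $\hat Y$. So there is no such ordering on $R\A_n$, and there is none on $\A_n(\R)$ if $\lambda\in\Z$.

Now let $\lambda\notin\Z$, and keep an ordering of $\A_n(\R)$ with $|Z|<1$. Let $X_m$ and $Y_m$ be the sums of the first $m$ terms of $\hat X$ and $\hat Y$. Then $(\theta+a)(X-X_m)=c_mt^{-m}$. By \eqref{eq:contract},
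\[
X-X_m\sim c_mt^{-m},\qquad\text{and likewise}\qquad Y-Y_m\sim d_mt^{-m}.
\]
Since $[Y-Y_m,X-X_m]=s^{-2}$, we get $v(s)<mv(t)$ for all $m$. So the value group is not archimedean.

For a nonzero polynomial $Q$ over $\R(t)$ we have $Q(\hat X)\ne0$, and hence $Q(X)\sim Q(X_m)$ for large $m$. Thus $\R(t,X)$ has value group $\Z v(t)$, and $\R(t,s,x)$ has rational rank at most $2$. By Theorem \ref{thm:class}, with $t,s,x$ listed first, the total rational rank is less than $2n$.

It remains to construct such an ordering. Let $B$ be the algebra generated by $s,x,y$ over $\R(t)$, filtered by the total degree in $s,x,y$. Its graded ring is commutative. If $f\ne0$ has top form $s^dQ(X,Y)$, assign to it $s^d$ times the leading term of $Q(\hat X,\hat Y)$. By Lemma \ref{lem:indep}, this is nonzero and multiplicative. It defines an ordering and a strongly abelian valuation on $B$ with residue field $\R$, in which $t$ is positive and infinite, and $s$ exceeds all powers of $t$.

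The derivation $\theta$ preserves the filtration and acts on $Q(\hat X,\hat Y)$ as $d/dt$. So $v(\theta f)\ge v(f)-v(t)$ on $B$, and hence on its quotient division ring $E$. In particular, $\theta$ is $\gamma$-small for $\gamma=-v(t)/\sqrt2$, which is positive and does not lie in $\Q\Gamma_E$. The key sequence $(Z,\gamma)$ thus defines a valuation on $E[Z;\theta]=E[p;\operatorname{ad}p]$. Declaring $Z>0$ extends the ordering, and $Z$ is infinitesimal. Finally, adjoin the remaining generators one at a time, ordering by leading coefficients.
\end{proof}

\begin{theorem}\label{thm:range}
For each of the three choices of $R$, the following are equivalent.
\begin{enumerate}
\item Every ordering of $\A_n(\R)$ in which $x_1$ is positive and infinite extends to $R\A_n$.
\item Every finite subset of $\A_n(\R)$ that is positive in some ordering is positive in an ordering of rational rank $2n$.
\item $n\le2$.
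\end{enumerate}
\end{theorem}

\begin{proof}
For $n\ge3$, both (1) and (2) fail by Theorem \ref{thm:wild}. For $n=2$, statement (2) is Theorem \ref{thm:dense}. For (1), take $\tau=t=x_1$ in Theorem \ref{thm:exp}. Then $R\subseteq F$, and $R\A_2$ is a subring of the ordered ring $\HH[p;\delta]$.

For $n=1$, extend the given ordering to $\A_2(\R)$ by leading coefficients, apply the case $n=2$, and restrict. By Theorem \ref{thm:class}, an ordering of rational rank $4$ restricts to one of rational rank $2$.
\end{proof}

In a polynomial family of commutative polynomials, the members that are positive in all orderings of the function field form a semialgebraic set. By Theorem \ref{thm:wild}, this fails for $\A_3(\R)$. The failure cannot be repaired by any algorithm.

\begin{corollary}\label{cor:undec}
Fix $n\ge3$. No algorithm decides, given $m$ and $g\in\A_n(\Q)[\lambda_1,\dots,\lambda_m]$, whether there is $\lambda\in\R^m$ such that $g(\lambda)$ is positive in every ordering of $\A_n(\R)$.
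\end{corollary}

\begin{proof}
Let $q\in\Z[\lambda_1,\dots,\lambda_m]$. Let $g_j$ be the image of $f_{\lambda_j}$ under the automorphism $x_3\mapsto jx_3$, $y_3\mapsto y_3/j$, and put
\[
g=(x_1^2-q^2)\,g_1\cdots g_m.
\]
By the proof of Theorem \ref{thm:wild}, $g_j<0$ implies that $x_1$ is infinite and $x_2\sim jx_3$. So in any ordering at most one factor of $g(\lambda)$ is negative. Since $x_1$ is infinitesimal in some ordering, the first factor is positive in every ordering exactly when $q(\lambda)=0$. Hence $g(\lambda)$ is positive in every ordering if and only if $\lambda\in\Z^m$ and $q(\lambda)=0$. The existence of an integer zero of $q$ is undecidable by Matiyasevich's theorem \cite{Mat}.
\end{proof}

\end{document}
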